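\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
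\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[The Agashe--Ribet--Stein conjecture and Quadratic Twists]{Counterexamples to the Agashe--Ribet--Stein conjecture on Congruence Numbers and Modular Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11F33, 11F80, 11G18}
\keywords{Congruence number, modular degree, elliptic curves, quadratic twists}

\begin{abstract}
Agashe, Ribet and Stein conjectured that, for an optimal elliptic curve of conductor $N$, the $p$-adic valuation of the ratio between the congruence number and the modular degree is at most half that of $N$. We disprove this conjecture: the curve $y^2=x^3+x^2+10x+26$ has conductor $2^7\cdot 13$, and its ratio is divisible by $2^4$. We also show that infinitely many quadratic twists of this curve are counterexamples.
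\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider an elliptic curve $E$ over $\Q$ of conductor $N$, and the newform $f_E\in S_2(\Gamma_0(N))$ attached to it by the modularity theorem \cite{Wiles,TW,BCDT}. Suppose that $E$ is \textit{optimal}, that is, a quotient of $J_0(N)$ with connected kernel. Two integers measure how $f_E$ sits among the other forms of its level. The \textit{modular degree} $m_E$ is the degree of the resulting morphism $X_0(N)\to E$. The \textit{congruence number} $\delta_E$ is the largest modulus of a congruence between $f_E$ and a form in $S_2(\Gamma_0(N))$ which has integer coefficients and is orthogonal to $f_E$.

Ribet proved that $m_E\mid\delta_E$, with equality when $N$ is prime (see \cite{Zagier,CK}), and Frey \& M\"uller \cite{FM} asked whether equality always holds. Agashe, Ribet and Stein found that it fails for $N=54$. They also proved \cite[Theorem 2.1]{ARS} that
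\begin{equation}\label{ARS theorem}
\nu_p(\delta_E)=\nu_p(m_E)\qquad\text{whenever }p^2\nmid N,
\end{equation}
where $\nu_p$ is the $p$-adic valuation. For the remaining primes they proposed the following bound.

\begin{conjecture}[Agashe, Ribet and Stein {\cite[Conjecture 2.2]{ARS}}]\label{conj}
For every optimal elliptic curve $E$ of conductor $N$ and every prime $p$ we have $\nu_p(\delta_E/m_E)\leq\frac12\nu_p(N)$.
\end{conjecture}

They verified it for $N\leq 557$. Later work on the ratio $\delta_E/m_E$ has focused on its relation with multiplicity one: see Agashe \cite{Agashe}, and Hamidi \cite{Hamidi}, who bounds the ratio by the failure of the Tate module of $J_0(N)$ to be free over the Hecke algebra. As far as we know, Conjecture \ref{conj} has remained open. In this paper we show that it is false.

\begin{theorem}\label{main theorem}
The elliptic curve $E_0:y^2=x^3+x^2+10x+26$ is optimal, has conductor $1664=2^7\cdot13$, and satisfies
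\[
\nu_2(\delta_{E_0})\geq 9\qquad\text{and}\qquad\nu_2(m_{E_0})\leq 5.
\]
In particular, Conjecture \ref{conj} fails for $E_0$ at $p=2$.
\end{theorem}

The bound for $\delta_{E_0}$ has two sources. The first is that a signed sum of $2^k$ quadratic twists of a form is divisible by $2^k$. Yazdani \cite[Theorem 2.8]{Yazdani} used a twist to produce even congruence numbers, and Caro \cite[Section 5]{Caro} used such sums to bound $\nu_2(\delta_E)$ from below for the curves $y^2=x^3-dx$. Here the twists of conductor dividing $8$ give a factor $2^2$. The second source is a congruence modulo $2^7$ on the progression $n\equiv1\pmod 8$, which involves sixteen newforms. Using Galois representations, we reduce this congruence to a statement about their coefficients $a_3,a_5,a_{11},a_{13}$. All the required computations are displayed, and they can be checked by hand.

One may ask whether $E_0$ is an isolated exception. It is not: twisting by a suitable prime adds one to our bounds for both $\nu_2(\delta_E)$ and $\nu_2(m_E)$. We write $E_0^{(D)}$ for the quadratic twist of $E_0$ by $D$.

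\begin{theorem}\label{2main theorem}
Let $p_1,\dots,p_k$ be distinct primes congruent to $3$ modulo $4$, modulo each of which $x^3-x-2$ is irreducible, and let $D=(-p_1)\cdots(-p_k)$. Then $E=E_0^{(D)}$ is optimal of conductor $2^7\cdot13\cdot D^2$, and $16$ divides $\delta_E/m_E$.
\end{theorem}

\begin{corollary}\label{corollary infinite}
Conjecture \ref{conj} fails for infinitely many elliptic curves.
\end{corollary}

Our results concern the prime $2$; we make no claim about the inequality at odd primes.

\section{Preliminaries}

\subsection{The congruence number}
We write $a_n(g)$ for the Fourier coefficients of a cusp form $g$, and $\|g\|^2=\langle g,g\rangle=\int_{\Gamma_0(N)\backslash\mathfrak h}|g|^2\,dx\,dy$ for the square of its Petersson norm. We use the following standard description of $\delta_E$.

\begin{lemma}\label{duality}
There are integers $c_n$, almost all zero, such that
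\[
\sum_n c_na_n(g)=\delta_E\frac{\langle g,f_E\rangle}{\langle f_E,f_E\rangle}\qquad\text{for all }g\in S_2(\Gamma_0(N)).
\]
\end{lemma}
\begin{proof}
Let $L$ be the lattice of forms with integer coefficients. The values of $\langle g,f_E\rangle/\langle f_E,f_E\rangle$ on $L$ form a group $\frac1d\Z$, with $d$ a positive integer. A form $g\in L$ has value $1/e$ exactly when $f_E-eg$ is orthogonal to $f_E$, so $d=\delta_E$. Hence the right-hand side is an integer-valued functional on $L$. The functionals $a_n$ generate the dual of $L$, because $L$ is saturated in $\Z[[q]]$.
\end{proof}

\subsection{The curve $E_0$}\label{the curve}
From now on $f=f_{E_0}$. The equation of $E_0$ has $c_4=-464$ and $\Delta=-2^7\cdot13^3$, so it is minimal and the reduction at $13$ is multiplicative. Since $4\nmid 26$, Tate's algorithm gives type II at $2$. Thus the conductor is $2^7\cdot13$, and $a_n(f)=0$ for even $n$. Counting points gives the next table.
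\begin{table}[H]
\centering
\begin{tabular}{|c|cccccccccccccc|}
\hline
$p$&3&5&7&11&13&17&19&23&29&31&37&41&43&47\\
\hline
$a_p(f)$&$1$&$1$&$-1$&$-4$&$-1$&$1$&$-2$&$-2$&$0$&$0$&$5$&$-6$&$-9$&$-5$\\
\hline
\end{tabular}
\caption{Coefficients of $f$}\label{table ap}
\end{table}

For every prime $\ell$ the module $E_0[\ell]$ is irreducible. For $\ell=2$ this holds because $a_3(f)$ is odd. For odd $\ell$ its Swan conductor at $2$ is $5$, whereas in a reducible module the two characters would have the same Swan conductor, and the total would be even. Therefore $E_0$ and each of its quadratic twists is alone in its isogeny class, hence optimal. The Manin constant of $E_0$ is $1$, as Cremona proved for all optimal curves of conductor less than $130000$ \cite[Appendix]{Manin}.

The oddness of the Swan conductor also shows that the local representation at $2$ has the single break $5/2$. A character modulo $8$ has break at most $2$, so the twists of $f$ by the four characters modulo $8$ are newforms of level $1664$. They are distinct, since $a_3(f)a_5(f)\neq0$.

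\subsection{Newforms congruent to $f$ modulo $2$}
Fix an embedding $\overline\Q\subset\overline\Q_2$.

\begin{definition}
A newform $g$ of weight $2$ and trivial character is \textit{admissible} if its level is $2^k\cdot13$ with $k\leq7$, all its coefficients reduce to elements of $\F_2$, and $a_3(g)$ reduces to $1$. To such a form we attach the point
\[
P(g)=\bigl(a_5(g)a_{13}(g)-1,\ a_3(g)a_{11}(g)-6,\ a_3(g)^2-1\bigr).
\]
We denote the three coordinates by $S,Y,U$.
\end{definition}

The form $f$ is admissible. The newform attached to the twist of an admissible $g$ by a character modulo $8$ is admissible and has the same point.

Let $K=\Q(\theta)$ with $\theta^3=\theta+2$. This field has discriminant $-104$ and ring of integers $\Z[\theta]$. We identify $\GL_2(\F_2)$ with $S_3$.

\begin{lemma}\label{residual}
The residual representation of an admissible form is the surjection $G_\Q\to\GL_2(\F_2)$ cut out by the Galois closure of $K$.
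\end{lemma}
\begin{proof}
The semisimple residual representation is defined over $\F_2$, and $\Frob_3$ has trace $1$, hence order $3$. A subgroup of index $3$ of the image defines a cubic field unramified outside $26$. Inertia at $13$ acts unipotently, so it has order at most $2$. The discriminant of this cubic field therefore divides $8\cdot13$, and $K$ is the only such field \cite[Appendix B]{Cohen}.
\end{proof}

In $S_3$ the elements $\Frob_3$ and $\Frob_5$ have order $3$, while $\Frob_{11}$ has order $2$. In particular, the coordinates of $P(g)$ have positive valuation, so we can evaluate elements of $\Z_2[[S,Y,U]]$ at $P(g)$.

\begin{lemma}\label{no extension}
There is no quadratic extension of $K$, unramified at every finite prime not dividing $2$, in which all the primes above $11$ and $13$ split.
\end{lemma}
\begin{proof}
The elements $\theta$ and $\theta\pm1$ have norm $2$, and the primes above $2$ are $(\theta)$ and $(\theta+1)$. The Minkowski bound is less than $3$, so $K$ has class number one. Thus such an extension would be $K(\sqrt x)$ with $x\in\Z[\theta,\frac12]^\times$, and this group has order $16$ modulo squares. The following four Legendre symbols would be trivial on $x$:
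\[
\begin{array}{l|cccc}
&-1&\theta&\theta-1&\theta+1\\
\hline
\text{norm modulo }11&-&-&-&-\\
\theta\mapsto3\text{ modulo }11&-&+&-&+\\
\theta\mapsto10\text{ modulo }13&+&+&+&-\\
\theta\mapsto6\text{ modulo }13&+&-&-&-
\end{array}
\]
These four characters are independent, so $x$ is a square.
\end{proof}

The proof of the next proposition is a version of the Faltings--Serre method \cite{Serre}.

\begin{proposition}\label{generation}
Let $\mathcal F$ be a finite set of admissible forms and let $n\equiv1\pmod8$. There is $G_n\in\Z_2[[S,Y,U]]$ such that $a_n(g)=G_n(P(g))$ for all $g\in\mathcal F$.
\end{proposition}
\begin{proof}
We enlarge $\mathcal F$ so that it is stable under twisting by characters modulo $8$. Let $R\subset\prod_{g\in\mathcal F}\overline\Z_2$ be the $\Z_2$-algebra generated by the elements $t_m=(a_m(g))_g$ with $m$ odd. It is finite over $\Z_2$ and local, with residue field $\F_2$. We claim that
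\begin{equation}\label{four generators}
R=\Z_2[t_3,t_5,t_{11},t_{13}].
\end{equation}
If not, Nakayama's lemma gives a surjection $R\to\F_2[\eps]$, where $\eps^2=0$, which sends these four elements into $\F_2$.

The residual representation is absolutely irreducible. Hence, by \cite[Th\'eor\`eme 2]{Carayol94}, the product of the $2$-adic representations of the forms in $\mathcal F$ descends to $\rho:G_\Q\to\GL_2(R)$. It is unramified outside $26$, has cyclotomic determinant, and satisfies $\tr\rho(\Frob_\ell)=t_\ell$. Every $g\in\mathcal F$ is an unramified twist of the Steinberg representation at $13$. By \cite{Carayol86}, for $\tau$ in the inertia group and $\sigma$ in the decomposition group at $13$ we have
\begin{equation}\label{Steinberg}
\tr\rho(\tau)=2,\qquad(\rho(\sigma)-\psi(\sigma))(\rho(\tau)-1)=0,
\end{equation}
where $\psi$ is the unramified character with $\psi(\Frob_{13})=13t_{13}$. Let $\rho':G_\Q\to\SL_2(\F_2[\eps])$ be obtained from $\rho$ by our surjection. The character $\psi$ becomes trivial in $\F_2[\eps]$.

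The identity and the elements $1+\eps v$, for $v$ an involution of $S_3$, form a Klein group $V_4$, and
\[
\SL_2(\F_2[\eps])=\langle1+\eps\rangle\times(V_4\rtimes S_3)\cong\Z/2\Z\times S_4.
\]
An element of this $S_4$ has trace outside $\F_2$ exactly when it is a $4$-cycle. The projection of $\rho'$ to $\Z/2\Z$ is trivial on $\Frob_3$ and $\Frob_5$, because their traces lie in $\F_2$. So it is trivial or it is the character of $\Q(\sqrt{-26})$, which is the sign character of $S_3$. Conjugation by $1+\eps c$, with $c\in S_3$ of order $3$, multiplies $\rho'$ by the latter character. Thus we may assume that $\rho'$ takes values in $S_4$.

The element $\rho'(\Frob_{11})$ is an odd permutation with trace in $\F_2$, so it is a transposition. The image of inertia at $13$ is cyclic, and by \eqref{Steinberg} the same reasoning shows that it is generated by a transposition $v$. After conjugating, $v\in S_3$. The image of the decomposition group centralizes $v$, so it lies in $\langle v,1+\eps v\rangle$. For $x=1+\eps v$ and $x=(1+\eps v)v$ we have $(x-1)(v-1)=\eps(v-1)\neq0$. Hence \eqref{Steinberg} shows that this image is $\langle v\rangle$.

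Suppose that $\rho'$ has image $S_4$. The fixed field of $\langle(12),(34)\rangle$ is a quadratic extension of the fixed field of its normalizer, which is isomorphic to $K$. The only transpositions in the normalizer are $(12)$ and $(34)$, so all primes above $11$ and $13$ split in this extension. This contradicts Lemma \ref{no extension}. Since $S_3$ acts irreducibly on $V_4$, the image of $\rho'$ is therefore isomorphic to $S_3$, and all its traces lie in $\F_2$. But $R$ is generated by $t_{13}$ and the traces of $\rho$, which contradicts the surjectivity of $R\to\F_2[\eps]$. This proves \eqref{four generators}.

Now write $t_n$ as a polynomial in $t_3,t_5,t_{11},t_{13}$, and average this identity over the four twists of each form. As $n\equiv1\pmod 8$, we get an expression for $t_n$ in which only monomials $t_3^at_{11}^bt_5^ct_{13}^d$ with $a+b$ and $c+d$ even occur. Since $t_{13}^2=1$ and $t_3$ is a unit, these are monomials in $S+1$, $Y+6$ and $(U+1)^{\pm1}$.
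\end{proof}

\section{A family of admissible newforms}\label{family}
We construct our forms by means of Brandt matrices with a character, in the spirit of \cite{HPS}.

\subsection{Hecke operators on the quaternions}
Let $\HH=\Q\langle\qi,\qj,\qk\rangle$ be the algebra of Hamilton quaternions and $\cM$ the Hurwitz order. Put $\alpha=\qj+\qk$, so that $\alpha^2=-2$ and $\qi\alpha=-\alpha\qi$. The order
\[
\cO=\Z[\alpha]\oplus\alpha\Z[\alpha]\qi=\{a+b\qi+c\qj+d\qk:\ a,b,c,d\in\Z,\ 2\mid b,\ 2\mid c-d\}
\]
has index $8$ in $\cM$. The group $B=(\cO\otimes\Z_2)^\times$ consists of the elements with $a$ odd. On it we define
\[
\mu(a+b\qi+c\qj+d\qk)=a\,\frac{c+d}{2}+\frac{c-d}{2}\,(2+b+c+d)\in\Z/4\Z.
\]

\begin{lemma}
The map $\mu$ is a homomorphism. It is invariant under conjugation by $\alpha$, and it vanishes on $\Z_2^\times$ and on $1+8\cM\otimes\Z_2$.
\end{lemma}
\begin{proof}
Write an element of $B$ as $x(1+\alpha w\qi)$, with $x=a+e\alpha\in\Z_2[\alpha]^\times$ and $w=w_0+w_1\alpha\in\Z_2[\alpha]$. Its image under $\mu$ is $e/a+2w_0(1+w_1)$. The map $x\mapsto e/a\bmod 4$ is a homomorphism. Conjugating $1+\alpha w\qi$ by $\alpha$ or by an element of $\Z_2[\alpha]^\times$ does not change $w$ modulo $2$. Finally,
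\[
(1+\alpha w\qi)(1+\alpha w'\qi)=(1-2w\overline{w'})(1+\alpha w''\qi)\quad\text{with }w''\equiv w+w'\pmod 2,
\]
and $\mu(1-2w\overline{w'})=2(w_0w_1'+w_1w_0')$ cancels the failure of $2w_0(1+w_1)$ to be additive. The vanishing statements follow from the defining formula.
\end{proof}

We let $\cO$ act on $\F_{13}^2$ through
\[
a+b\qi+c\qj+d\qk\longmapsto\begin{pmatrix}a+5b&c+5d\\-c+5d&a-5b\end{pmatrix}.
\]
For $\zeta\in\{1,-1,i\}$ and $\kappa\in\{1,-1\}$, let $V(\zeta,\kappa)$ be the space of functions $F:\PP^1(\F_{13})\to\CC$ with $F(\alpha x)=\kappa F(x)$, equipped with the operators
\[
(T_\ell F)(x)=\sum_{\substack{\xi\in\cO/\pm1\\ \xi\bar\xi=\ell}}\zeta^{\mu(\xi)}F(\xi x)\quad(\ell\nmid26\text{ prime}),\qquad(WF)(x)=\zeta^{\mu(\xi_x)}F(\operatorname{im}\xi_x).
\]
Here $\pm\xi_x$ is the element of $\cO$ of norm $13$ whose kernel on $\F_{13}^2$ is the line $x$.

\begin{lemma}\label{JL}
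Let $\lambda\neq\pm4$ be a simple eigenvalue of $T_3$ on $V(\zeta,\kappa)$, with eigenvector $F$. There is a newform $g$ of weight $2$, trivial character and level $2^k\cdot13$ with $k\leq7$, such that $T_\ell F=a_\ell(g)F$ for $\ell\nmid26$ and $WF=-a_{13}(g)F$.
\end{lemma}
\begin{proof}
The order $\cM$ has class number one. The group $B$ has index $12$ in $(\cM\otimes\Z_2)^\times$, and the $12$ elements of $\cM^\times/\pm1$ represent its cosets. Hence the finite id\`ele group of $\HH$ is $\HH^\times\widehat\cO^\times$, and $\HH^\times\cap\widehat\cO^\times=\{\pm1\}$. For $h\in\HH^\times$ and $u\in\widehat\cO^\times$ put $\varphi(hu)=\zeta^{\mu(u_2)}F(u_{13}\infty)$. This identifies $V(\zeta,\kappa)$ with the space of weight $2$ automorphic forms on $\HH^\times$ which have trivial central character, are unramified outside $26$, have Iwahori level at $13$, and transform at $2$ by $\zeta^\mu$ under $B$ and by $\kappa$ under $\alpha$. The operators $T_\ell$ and $W$ become the Hecke operators and the Atkin--Lehner involution at $13$.

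Since $\lambda$ is simple, $\varphi$ lies in a single automorphic representation, whose Iwahori invariants at $13$ have dimension one. This representation is not a character, as $\lambda\neq\pm4$. So it is an unramified twist of the Steinberg representation at $13$, and it corresponds to a newform $g$ by \cite{JL}. Its component at $2$ is trivial on $1+\alpha^6\cM\otimes\Z_2$, so the conductor exponent of $g$ at $2$ is at most $7$ \cite[Section 56]{BH}.
\end{proof}

The points $(x_0,\dots,x_6)=(0,6,1,4,9,12,7)$ represent the orbits of $\alpha:x\mapsto8/x$. We write $F_n=F(x_n)$ for $n\in\Z/7\Z$. Up to sign, the elements of $\cO$ of norm $3$ are $1\pm\qj\pm\qk$, and they give
\begin{equation}\label{T3}
(T_3F)_n=\zeta F_{n+1}+\zeta^{-1}F_{n-1}+\zeta^2F'_n,
\end{equation}
where
\[
F'_0=F_3+F_{-3},\quad F'_{\pm1}=F_{\mp1}+\kappa F_{\pm2},\quad F'_{\pm2}=\kappa(F_{\pm1}+F_{\mp3}),\quad F'_{\pm3}=F_0+\kappa F_{\mp2}.
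\]
The elements of norm $5$ are $1\pm2\qi$, $1\pm2\qj$, $1\pm2\qk$. Those of norm $11$ are $3\pm\qj\pm\qk$, $1\pm3\qj\pm\qk$, $1\pm\qj\pm3\qk$. Also $\xi_{x_1}=1+2\qi+2\qj+2\qk$. We obtain
\begin{equation}\label{other operators}
\begin{aligned}
(T_5F)_1&=\kappa F_1+F_2+\zeta(F_3+F_{-3})+\kappa\zeta^{-1}(F_0+F_2),\\
(T_{11}F)_1&=\kappa(1+\zeta^2)F_0+(\zeta+\zeta^{-1})F_1+(1+\kappa)(1+\zeta)F_{-2}\\
&\qquad+\kappa(1+\zeta^{-1})F_3+\kappa(\zeta^2+\zeta^{-1})F_{-3},\\
(WF)_1&=\kappa\zeta^2F_{-1}.
\end{aligned}
\end{equation}
Put $\Pi(x)=x^5-x^4-11x^3+11x^2+8x-4$. From \eqref{T3} we get the following characteristic polynomials.
\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\zeta$&$\kappa=1$&$\kappa=-1$\\
\hline
$1$&$x(x-4)(x+3)(x^2-1)(x^2+x-4)$&$x(x^2-1)(x^2-x-4)(x^2+x-4)$\\
$-1$&$x^2(x+1)(x^2-5)(x^2-x-4)$&$(x-1)(x^2+x-4)(x^4-13x^2+32)$\\
$i$&$(x-1)(x-3)(x+2)^3(x^2-2x-1)$&$(x-1)(x+2)\Pi(x)$\\
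\hline
\end{tabular}
\caption{Characteristic polynomial of $T_3$ on $V(\zeta,\kappa)$}\label{table charpoly}
\end{table}

\subsection{The eigenvectors}
Let $r=\sqrt2$. Let $\beta,\gamma\in\Z_2$ be the odd roots of $x^2-x-4$ and $x^2-13x+32$, respectively. Then
\begin{equation}\label{beta gamma}
\beta\equiv117,\qquad\gamma\equiv109\pmod{256}.
\end{equation}
We also have
\[
\Pi(1+x)=x^5+4x^4-5x^3-18x^2-2x+4=(x^2+6)(x^3+4x^2-11x-42)+64(x+4).
\]
By its Newton polygon, this polynomial has an Eisenstein quadratic factor over $\Z_2$. Let $t$ be a root of that factor; the second expression shows that $t^2+6$ has valuation $6$. Moreover, $\nu_2(\Pi(11))=6$ and $\nu_2(\Pi'(11))=1$, so Hensel's lemma gives a simple root $\lambda_0\in\Z_2$ of $\Pi$ near $11$. In summary,
\begin{equation}\label{lambda t}
\lambda_0\equiv11\pmod{32},\qquad t^2\equiv-6\pmod{64\Z_2[t]}.
\end{equation}
For a root $\lambda$ of $\Pi$ we abbreviate $A(\lambda)=1-2/\lambda$ and
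\[
F(\lambda)=\bigl(2\lambda^3-6\lambda+4,\ i(-\lambda^4+7\lambda^2-4\lambda-4),\ (1+i)(-\lambda^3+\lambda+2),\ -4\lambda^2+2\lambda+4+i(2\lambda^2-4\lambda)\bigr).
\]

Table \ref{table forms} lists eigenvectors of $T_3$, each extended to negative indices by $F_{-n}=\overline{F_n}$. Their eigenvalues $\lambda$ are simple by Table \ref{table charpoly}, so Lemma \ref{JL} gives newforms $g_j$ with $a_3(g_j)=\lambda$. In each case $F_1\neq0$, and the last three columns follow from \eqref{other operators}. The row $j=11$ is special: we put $g_{11}=f$ and use Table \ref{table ap}.

\begin{table}[H]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$j$&$(\zeta,\kappa)$&$\lambda$&$(F_0,F_1,F_2,F_3)$&$a_5$&$a_3a_{11}$&$a_{13}$\\
\hline
1&$(1,-1)$&$1$&$(0,1,0,-1)$&$-3$&$6$&$1$\\
2&$(1,1)$&$-3$&$(-4,3,-4,3)$&$-1$&$6$&$-1$\\
3&$(1,1)$&$1$&$(0,1,0,-1)$&$-1$&$-2$&$-1$\\
4&$(1,-1)$&$\beta$&$(\beta-1,1,0,1)$&$2-\beta$&$-2\beta-8$&$1$\\
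5&$(-1,1)$&$-1$&$(0,i,0,0)$&$1$&$2$&$1$\\
6&$(-1,-1)$&$-\beta$&$(0,2i,(\beta-1)i,0)$&$\beta-2$&$2\beta$&$-1$\\
7&$(-1,1)$&$\sqrt5$&$(-4,1+\lambda,0,1-\lambda)$&$3$&$-10$&$-1$\\
8&$(-1,-1)$&$\sqrt\gamma$&$(4\lambda,(4-\gamma)\lambda-\gamma,4\gamma-16,(4-\gamma)\lambda+\gamma)$&$6-\gamma$&$16-2\gamma$&$1$\\
\hline
9&$(i,1)$&$3$&$(0,-i,i-1,1+i)$&$-3$&$12$&$-1$\\
10&$(i,-1)$&$1$&$(0,1,1-i,0)$&$1$&$0$&$-1$\\
11&&$1$&$g_{11}=f$&$1$&$-4$&$-1$\\
12&$(i,-1)$&$\lambda_0$&$F(\lambda)$&$A(\lambda)$&$A(\lambda)+2+4\lambda-\lambda^2$&$1$\\
13&$(i,1)$&$1+r$&$(-2,ri,0,1+(r-1)i)$&$1+2r$&$-2$&$-1$\\
14&$(i,-1)$&$1+t$&$F(\lambda)$&$A(\lambda)$&$A(\lambda)+2+4\lambda-\lambda^2$&$1$\\
\hline
\end{tabular}
\caption{The newforms $g_j$}\label{table forms}
\end{table}

Together with the conjugates of $g_{13}$ and $g_{14}$ over $\Q_2$, these are the sixteen newforms mentioned in the introduction.

\begin{lemma}
The forms $g_1,\dots,g_{14}$ are admissible.
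\end{lemma}
\begin{proof}
Let $j\neq11$. The eigenvalue $\lambda$ reduces to $1$, and $a_2,a_{13}$ are integers. It remains to see that $a_\ell(g_j)$ reduces into $\F_2$ for $\ell\nmid26$. Scale $F$ so that it is $2$-adically integral with nonzero reduction. As $\zeta$ and $\kappa$ reduce to $1$, the reduced operators $T_\ell$ are matrices over $\F_2$ which do not depend on $j$. By \eqref{T3}, the kernel of the reduction of $T_3-1$ is the plane
\[
F_0=F_2=F_{-2}=0,\qquad F_1=F_{-1},\qquad F_3=F_{-3}.
\]
This plane is stable under every $T_\ell$ and contains the reduction of $F$. It also contains a common eigenvector defined over $\F_2$, namely the reduction of the vector in row $1$. Hence both eigenvalues of $T_\ell$ on it lie in $\F_2$.
\end{proof}

We write $P_j=P(g_j)$. These fourteen points are distinct, and $P_{11}=P(f)=(-2,-10,0)$.

\section{Bounds for some $2$-adic valuations}
This section contains the two estimates on which Theorem \ref{main theorem} rests.

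\subsection{Power series}
\begin{proposition}\label{power series}
If $G\in\Z_2[[S,Y,U]]$ vanishes at $P_j$ for every $j\neq11$, then $\nu_2(G(P_{11}))\geq7$.
\end{proposition}

We treat the first eight points and the last six separately. The link between them is given by the polynomials
\begin{align*}
Q_1&=S^2+26SU-10U^2+4S+80U-4SU^2,\\
Q_2&=Y^2+19U^2+22SY-8SU+8S+12Y+100U+32+4SU^2,\\
Q_3&=YU-28U^2-10SY-16SU-32U.
\end{align*}
Put $(s,y,u)=(S/4,Y/4,U/4)$, and let $\mathcal H$ be the $\Z_2$-span of the eight polynomials
\begin{equation}\label{basis}
1,\quad y,\quad u,\quad\tfrac12u(u-1),\quad s,\quad sy,\quad su,\quad\tfrac12su(u-1).
\end{equation}

\begin{lemma}\label{first eight}
If $G\in\Z_2[[S,Y,U]]$ vanishes at $P_1,\dots,P_8$, then
\[
G=C_1Q_1+C_2Q_2+C_3Q_3+2^{10}H
\]
for some $C_1,C_2,C_3\in\Z_2[[S,Y,U]]$ and $H\in\mathcal H$.
\end{lemma}
\begin{proof}
By Table \ref{table forms} and \eqref{beta gamma}, the values of $(s,y,u)$ modulo $64$ are
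\[
\begin{array}{c|cccccccc}
&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8\\
\hline
s&-1&0&0&-29&0&-29&-1&-26\\
y&0&0&-2&2&-1&-7&-4&12\\
u&0&2&0&30&0&30&1&27
\end{array}
\]
The polynomials
\begin{align*}
Q_1/16&=s^2+26su-10u^2+s+20u-16su^2,\\
Q_2/16&=y^2+19u^2+22sy-8su+2s+3y+25u+2+16su^2,\\
Q_3/16&=yu-28u^2-10sy-16su-8u
\end{align*}
vanish modulo $64$ on each column. Thus $2^{10}\mid Q_k(P_j)$ for $k\leq3$ and $j\leq8$.

Modulo $2$ we have $(Q_1,Q_2,Q_3)=(S^2,Y^2+U^2,YU)$. By Nakayama's lemma for complete modules, we can write $G=\sum C_kQ_k+G'$, where $G'$ is a linear combination of $1,Y,U,U^2,S,SY,SU,SU^2$. In particular, $G'$ is a $\Q_2$-linear combination of \eqref{basis}, and $2^{10}\mid G'(P_j)$ for $j\leq8$.

It remains to see that the matrix of values of \eqref{basis} at $P_1,\dots,P_8$ is invertible modulo $2$. At the four points with $s$ even, the vector $(y,u,\frac12u(u-1))$ reduces to $(0,0,1)$, $(0,0,0)$, $(1,0,0)$, $(0,1,1)$. At the four points with $s$ odd, it reduces to $(0,0,0)$, $(0,0,1)$, $(1,0,1)$, $(0,1,0)$. Both quadruples are affinely independent over $\F_2$, as required.
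\end{proof}

Evaluation at $P_9,\dots,P_{14}$ takes values in $\Z_2^4\times\Z_2[r]\times\Z_2[t]$. We define
\begin{align*}
R_1&=\{(z_1,z_2,z_3,z_4)\in\Z_2^4:\ z_1\equiv z_2\equiv z_3\equiv z_4\ (\mathrm{mod}\ 4),\ z_1+z_4\equiv z_2+z_3\ (\mathrm{mod}\ 16)\},\\
R_2&=\{(a+br,a'+b't):\ a,a'\in\Z_2,\ b,b'\in2\Z_2,\ a\equiv a'\ (\mathrm{mod}\ 4),\ b\equiv b'\ (\mathrm{mod}\ 8)\},
\end{align*}
and linear maps $h_k:R_k\to(\Z/4\Z)[\eps]$, where $\eps^2=0$, by
\[
h_1=\frac{z_1+z_2}{2}+\frac{3z_1-z_2-3z_3+z_4}{8}\,\eps,\qquad h_2=a+b+\frac{a'+b'-a-b}{4}\,\eps.
\]
Let $\mathcal R=\{(z,z')\in R_1\times R_2:h_1(z)=h_2(z')\}$. It contains $\mathfrak c=32\Z_2^4\times16\Z_2[r]\times16\Z_2[t]$.

\begin{lemma}\label{last six}
The module $\mathcal R$ is a ring. The values of $Q_1$ at $P_9,\dots,P_{14}$ have valuation $2$, and $\mathcal R$ contains the vectors of values of $S$, $Y$, $U$, $Q_2/Q_1$ and $Q_3/Q_1$ at these points.
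\end{lemma}
\begin{proof}
The module $R_1$ has basis $1,v,w,vw$, where $v=(4,0,0,-4)$ and $w=(0,4,0,4)$. We have $v^2=4v-2vw$ and $w^2=4w$, and $h_1$ sends this basis to $1,2+\eps,2,2\eps$. Hence $R_1$ is a ring and $h_1$ is a ring homomorphism. Similarly, $R_2$ has basis $1,v',w',v'w'$, where $v'=(2r,2t)$ and $w'=(0,4)$. We have $w'^2=4w'$ and, by \eqref{lambda t}, $v'^2=8+(0,4t^2-8)\in4R_2$. Since $h_2$ sends this basis to $1,2,\eps,2\eps$, it is also a ring homomorphism. Therefore $\mathcal R$ is a ring.

The first three rows of Table \ref{table values} come from Table \ref{table forms}; by \eqref{lambda t}, their entries for $P_{12}$ and $P_{14}$ are correct modulo $64$. Each $Q_k/4$ is a polynomial with integer coefficients in $S/2,Y/2,U/2$, and substitution gives the remaining rows modulo $\mathfrak c$.
\begin{table}[H]
\centering
\begin{tabular}{|c|cccc|cc|c|}
\hline
&$P_9$&$P_{10}$&$P_{11}$&$P_{12}$&$P_{13}$&$P_{14}$&$h_1=h_2$\\
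\hline
$S$&$2$&$-2$&$-2$&$-6$&$-2-2r$&$18-18t$&$\eps$\\
$Y$&$6$&$-6$&$-10$&$-22$&$-8$&$24-16t$&$0$\\
$U$&$8$&$0$&$0$&$-8$&$2+2r$&$-6+2t$&$2\eps$\\
\hline
$Q_1/4$&$11$&$-1$&$-1$&$-5$&$5+8r$&$13$&\\
$Q_2/4$&$1$&$-3$&$13$&$17$&$15+4r$&$15+12t$&\\
$Q_3/4$&$14$&$2$&$14$&$2$&$12r$&$4t$&\\
\hline
$Q_2/Q_1$&$3$&$3$&$19$&$3$&$3+12r$&$11+12t$&$3+2\eps$\\
$Q_3/Q_1$&$10$&$30$&$18$&$6$&$12r$&$4t$&$2\eps$\\
\hline
\end{tabular}
\caption{Values at the last six points}\label{table values}
\end{table}
The row of $Q_1/4$ consists of units. The five rows in the statement lie in $R_1\times R_2$, and on each of them $h_1$ and $h_2$ take the common value shown in the last column.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power series}]
By Lemma \ref{first eight},
\[
\frac{G}{Q_1}=C_1+C_2\frac{Q_2}{Q_1}+C_3\frac{Q_3}{Q_1}+\frac{2^{10}H}{Q_1}.
\]
We evaluate at $P_9,\dots,P_{14}$. The ring $\mathcal R$ is closed, so by Lemma \ref{last six} the first three terms give elements of $\mathcal R$. At $P_9,\dots,P_{12}$ the numbers $2s$, $2y$ and $u$ belong to $\Z_2$, so $4H$ is integral. At $P_{13}$ and $P_{14}$ the numbers $2s$, $y$ and $2u$ are integral, so $16H$ is integral. Hence the last term gives an element of $\mathfrak c$.

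It follows that $(0,0,z,0;0,0)\in\mathcal R$, where $z=G(P_{11})/Q_1(P_{11})$. The condition $h_1=h_2$ says that $3z/8\equiv0\pmod4$, so $32\mid z$. Since $\nu_2(Q_1(P_{11}))=2$, the proposition follows.
\end{proof}

\subsection{The modular degree}
We show that $m_{E_0}$ is a multiple of $3$ which is less than $192$. We first bound the Petersson norm of $f$, using its twists to descend to level $26$.

\begin{lemma}\label{Petersson}
We have $\|f\|^2\leq\frac2\pi\Sigma$, where
\[
\Sigma=\sum_{d\mid26}\sum_{n\geq1}\frac{a_n(f)^2}{n}\exp\Bigl(-\frac{\sqrt3\,\pi n}{4d}\Bigr)<12.2.
\]
\end{lemma}
\begin{proof}
For $a\in\{1,3,5,7\}$ let $f_a=\sum_{n\equiv a\,(8)}a_n(f)q^n$. The translation $z\mapsto z+1/8$ normalizes $\Gamma_0(1664)$, so it acts unitarily, and its eigenvectors $f_a$ are orthogonal. Thus the four twists $f_\chi=\sum_a\chi(a)f_a$ have the same norm as $f$. By Section \ref{the curve} they are distinct newforms of level $1664$, so they are orthogonal, and their span is stable under the Atkin--Lehner involutions as well as under the translation. Therefore
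\[
\Phi=\frac{(\Imag z)^2}{4}\sum_\chi|f_\chi(z)|^2=(\Imag z)^2\sum_a|f_a(z)|^2
\]
is invariant under all these transformations. Its integral over $\Gamma_0(1664)\backslash\mathfrak h$ for the hyperbolic measure is $\|f\|^2$.

In the variable $w=8z$, the group $\Gamma_0(1664)$ becomes $\Gamma^0(8)\cap\Gamma_0(208)$, which has index $64$ in $\Gamma_0(26)$. The function $\Phi$ is invariant under $w\mapsto w+1$ and $w\mapsto-1/(26w)$, hence under $w\mapsto w/(26w+1)$. So it is invariant under $\Gamma_0(26)$, and also under the Atkin--Lehner involutions of level $26$.

Take a fundamental domain for $\Gamma_0(26)$ made of translates of the standard domain of $\SL_2(\Z)$. For each $d\mid26$ there is one cusp of width $d$. The corresponding Atkin--Lehner involution carries the $d$ translates at that cusp into $\{\Imag w\geq\sqrt3/(2d)\}$, without overlap modulo $w\mapsto w+1$. The mean of $64\Phi/(\Imag w)^2$ on the line $\Imag w=v$ is $\sum a_n(f)^2e^{-\pi nv/2}$. Hence
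\[
\|f\|^2\leq\sum_{d\mid26}\int_{\sqrt3/(2d)}^\infty\sum_{n\geq1}a_n(f)^2e^{-\pi nv/2}\,dv=\frac2\pi\Sigma.
\]

By Table \ref{table ap} and the Hecke relations, the terms of $\Sigma$ with $n\leq51$ contribute less than $0.27$, $0.57$, $2.25$ and $3.85$ for $d=1,2,13$ and $26$, respectively. For $p\nmid26$ and $k\geq 0$ we have $a_{p^k}(f)^2/p^k\leq4p/(4p-a_p(f)^2)$, and the product of these bounds over $p=3,5,7,11,17$ is less than $2$. An integer $n<361$ has at most one prime factor $p\geq19$, counted with multiplicity, so $a_n(f)^2/n\leq8$ in this range. Summing geometric series, the odd $n$ with $53\leq n<361$ contribute less than $5.21$. Finally, $a_n(f)^2/n\leq4n$ for all $n$, so the terms with $n\geq361$ contribute less than $0.01$.
\end{proof}

\begin{proposition}\label{degree}
We have $\nu_2(m_{E_0})\leq5$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the N\'eron lattice of $E_0$. Since $0<j(E_0)<1728$, it is homothetic to $\Z+\Z\tau$ with $\sqrt3/2\leq\Imag\tau\leq1$. In this range the Dedekind function satisfies
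\[
\Imag\tau\,|\eta(\tau)|^4\geq\Imag\tau\;e^{-\pi\Imag\tau/3}\prod_{n\geq1}\bigl(1-e^{-\sqrt3\pi n}\bigr)^4>0.343.
\]
The Manin constant is $1$ and $|\Delta|^{1/6}<8.1$. The degree formula \cite{Zagier} and Lemma \ref{Petersson} give
\[
m_{E_0}=\frac{4\pi^2\|f\|^2}{\covol(\Lambda)}=\frac{\|f\|^2\,|\Delta|^{1/6}}{\Imag\tau\,|\eta(\tau)|^4}<\frac2\pi\cdot\frac{12.2\cdot8.1}{0.343}<192.
\]
So it is enough to prove that $3\mid m_{E_0}$.

The module $E_0[3]$ is irreducible, and it is unramified at $13$ because $\nu_{13}(\Delta)=3$. Since $3\nmid1664$, Ribet's level lowering theorem \cite[Theorem 1.1]{Ribet} shows that it arises from a newform $h$ of weight $2$, trivial character and level dividing $128$, modulo a prime $\mathfrak p$ above $3$. Then $a_\ell(h)\equiv a_\ell(f)\pmod{\mathfrak p}$ for $\ell\nmid26$. This includes $\ell=3$, since $a_3$ modulo $\mathfrak p$ is determined by the local representation at $3$ \cite[Theorems 2.5 and 2.6]{Edixhoven}. At $13$ we get $a_{13}(h)\equiv14a_{13}(f)=-14$.

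Now remove the terms of even index from $h(z)+13h(13z)$. The result is a form of level $1664$, orthogonal to $f$. Its Euler factor at $13$ is congruent to $(1+13X)/(1+14X+13X^2)=1/(1+X)$, so the form is congruent to $f$ modulo $\mathfrak p$. Lemma \ref{duality} gives $3\mid\delta_{E_0}$, and then $3\mid m_{E_0}$ by \eqref{ARS theorem}.
\end{proof}

\section{The Main Result}
We now sum over quadratic twists, as in \cite[Section 5]{Caro}, but we do so for all the forms $g_j$ at once. We denote by $\omega(D)$ the number of prime factors of $D$.

\begin{proposition}\label{congruence}
Let $D\equiv1\pmod4$ be a squarefree integer prime to $13$, possibly $D=1$, and let $E=E_0^{(D)}$. Then $\nu_2(\delta_E)\geq9+\omega(D)$.
\end{proposition}
\begin{proof}
The conductor of $E$ is $N=1664D^2$. Let $\mathcal X$ be the group of Dirichlet characters modulo $8|D|$ of order at most $2$. It has order $2^{\omega(D)+2}$ and contains the character $\chi_D$ attached to $D$. For $\chi\in\mathcal X$ and $1\leq j\leq14$, the series
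\[
g_{j,\chi}=\sum_{n\geq1}\chi(n)a_n(g_j)q^n
\]
belongs to $S_2(\Gamma_0(N))$, because $N$ is divisible by the level of $g_j$ and by $(8D)^2$ \cite[Proposition 3.1]{AL}. It is an eigenform for the Hecke operators of index prime to $N$, and $g_{11,\chi_D}=f_E$.

Suppose that $g_{j,\chi}$ has the same eigenvalues as $f_E$. Then $g_j$ is the newform attached to the twist of $f$ by $\chi\chi_D$. The level of $g_j$ is prime to $D$, so $\chi\chi_D$ has conductor dividing $8$. Hence $P_j=P_{11}$, that is, $j=11$, and then $\chi=\chi_D$. Therefore all the other forms $g_{j,\chi}$ are orthogonal to $f_E$.

Let $c_n$ be the integers of Lemma \ref{duality}. We obtain
\[
\sum_nc_n\chi(n)a_n(g_j)=\begin{cases}\delta_E&\text{if }j=11\text{ and }\chi=\chi_D,\\0&\text{otherwise.}\end{cases}
\]
Let $\mathcal N$ be the set of positive integers which are squares of units modulo $8|D|$. Summing over $\chi\in\mathcal X$ gives
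\[
2^{\omega(D)+2}\sum_{n\in\mathcal N}c_na_n(g_j)=\begin{cases}\delta_E&\text{if }j=11,\\0&\text{otherwise.}\end{cases}
\]
Every $n\in\mathcal N$ is congruent to $1$ modulo $8$. Applying Proposition \ref{generation} to $\{g_1,\dots,g_{14}\}$, we can form $G=\sum_{n\in\mathcal N}c_nG_n\in\Z_2[[S,Y,U]]$. This series vanishes at $P_j$ for $j\neq11$, and $\delta_E=2^{\omega(D)+2}G(P_{11})$. We conclude by Proposition \ref{power series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The conductor and the optimality of $E_0$ were established in Section \ref{the curve}. Proposition \ref{congruence} with $D=1$ gives $\nu_2(\delta_{E_0})\geq9$, and Proposition \ref{degree} gives $\nu_2(m_{E_0})\leq5$. Hence
\[
\nu_2\left(\frac{\delta_{E_0}}{m_{E_0}}\right)\geq4>\frac72=\frac12\nu_2(1664).\qedhere
\]
\end{proof}

\section{Modular Degree of the Quadratic Twists}
To prove Theorem \ref{2main theorem} we need an upper bound for the valuation of the modular degree of a twist. It comes from the twisting formula of Watkins \cite{Watkins} and Delaunay \cite{Delaunay}, together with an argument of Stevens \cite[Section 5]{Stevens} which takes care of the Manin constant.

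\begin{lemma}\label{twist degree}
Let $D$ and $E$ be as in Proposition \ref{congruence}. Then $m_E$ divides
\[
m_{E_0}\prod_{p\mid D}(p-1)(p+1-a_p(f))(p+1+a_p(f)).
\]
\end{lemma}
\begin{proof}
The periods of $2\pi if(z)dz$ form the N\'eron lattice $\Lambda$ of $E_0$. Since $D\equiv1\pmod4$ is prime to the conductor of $E_0$, the N\'eron lattice of $E$ is $D^{-1/2}\Lambda$. We have
\[
f_E(z)=D^{-1/2}\sum_{a\bmod|D|}\chi_D(a)f(u_az),\qquad u_a=\begin{pmatrix}1&a/|D|\\0&1\end{pmatrix}.
\]
If $\sigma\in\Gamma_0(1664D^2)$ has lower right entry $d$, then $u_a\sigma u_{ad^2}^{-1}\in\Gamma_0(1664)$ and $\chi_D(ad^2)=\chi_D(a)$. It follows that the periods of $2\pi if_E(z)dz$ lie in $D^{-1/2}\Lambda$. Integration therefore defines a morphism $X_0(1664D^2)\to\CC/D^{-1/2}\Lambda$. It factors through the optimal parametrization, so $m_E$ divides its degree
\[
\frac{4\pi^2|D|\,\|f_E\|^2}{\covol(\Lambda)}=m_{E_0}\,\frac{|D|\,\|f_E\|^2}{\|f\|^2},
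\]
where each norm is taken at the level of the newform. By \cite[Theorem 1]{Delaunay}, the last fraction equals the product over $p\mid D$ in the statement.
\end{proof}

\begin{remark}
Chi, Liu and Nie \cite[Theorem 1.1]{CLN} have recently shown that every optimal curve has Manin constant $\pm1$. This turns the divisibility in Lemma \ref{twist degree} into an equality, but we do not need it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{2main theorem}]
The integer $D$ is squarefree, prime to $13$ and congruent to $1$ modulo $4$. The curve $E$ has conductor $2^7\cdot13\cdot D^2$, and it is optimal by Section \ref{the curve}. For $p\mid D$ the element $\Frob_p$ has order $3$ in $S_3$, so $a_p(f)$ is odd by Lemma \ref{residual}. Since $p\equiv3\pmod4$, the factor at $p$ in Lemma \ref{twist degree} has $2$-adic valuation $1$. With Proposition \ref{degree} we get $\nu_2(m_E)\leq5+k$, while Proposition \ref{congruence} gives $\nu_2(\delta_E)\geq9+k$.
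\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary infinite}]
The only quadratic subfield of the splitting field of $x^3-x-2$ is $\Q(\sqrt{-26})$, so this splitting field is linearly disjoint from $\Q(i)$. By Chebotarev's theorem, the primes allowed in Theorem \ref{2main theorem} have density $1/6$; the first ones are $3,7,43,47$. Each finite set of them gives a curve with $\nu_2(N)=7$ and $\nu_2(\delta_E/m_E)\geq4$, and different sets give different conductors.
\end{proof}

\end{document}
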